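\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{itheorem}{Theorem}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem*{Question}{Question}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\EE}{\mathbb E}
\newcommand{\Bi}{\mathbf i}
\newcommand{\Bj}{\mathbf j}
\newcommand{\Bk}{\mathbf k}
\newcommand{\Bp}{\mathbf p}
\newcommand{\Bt}{\mathbf t}
\newcommand{\Bu}{\mathbf u}
\newcommand{\Bw}{\mathbf w}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\Wei}{\mathcal W}
\DeclareMathOperator{\Fib}{Fib}
\DeclareMathOperator{\GK}{GKdim}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Var}{Var}
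\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\coker}{coker}
\newcommand{\step}[1]{\par\smallskip\noindent\fbox{#1}\ }

\title{The fiber over a Gelfand-Tsetlin pattern}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
This paper measures the failure of a conjecture of Mazorchuk, according to which a Gelfand-Tsetlin pattern is a weight of only one simple $\mathfrak{gl}_n$-module. Webster found a second such module for each $n\geq 6$. We show that the number of them is $\exp\big(\pi(2n/3)^{3/2}+O(n^{7/5}\log n)\big)$. The leading term is the same as for the number of all simple integral Gelfand-Tsetlin modules with the given central character.

We also study how large these modules can be. The largest multiplicity of a pattern in a simple module is $e^{-\Theta(n^2)}\,1!\,2!\cdots(n-1)!$. For every $n\geq 8$, the largest Gelfand-Kirillov dimension of a simple module containing a pattern is exactly $\binom n2-4$.
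\end{abstract}

\maketitle

\section{Introduction}

Let $U=U(\mathfrak{gl}_n(\C))$, and let $\Gamma\subset U$ be the subalgebra generated by the centers of $U(\mathfrak{gl}_k)$ for $k\leq n$. For a maximal ideal $\gamma$ of $\Gamma$ and a $U$-module $L$, write $\Wei_\gamma(L)$ for the generalized weight space. The {\bf fiber} $\Fib(\gamma)$ is the set of isomorphism classes of simple modules with $\Wei_\gamma(L)\neq0$. By work of Futorny and Ovsienko \cite{FO14}, the size of the fiber and the dimensions of these weight spaces are at most
\[Q_n=1!\,2!\cdots(n-1)!=\exp\big(\tfrac12n^2\log n+O(n^2)\big).\]

We call $\gamma$ a {\bf Gelfand-Tsetlin pattern} if its fiber contains a finite-dimensional module. Mazorchuk conjectured that the fiber then contains nothing else. Webster \cite[Th.~6.2]{Web24} proved that this is true for $n\leq5$ and false for $n\geq6$. His argument gives exactly two modules for $n=6$ and at least two for larger $n$, and we know of no better lower bound in the literature.

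\begin{Question}
How many simple modules lie in the fiber over a Gelfand-Tsetlin pattern, and how large can they be?
\end{Question}

\subsection{The size of the fiber}
Our main result is that, on a logarithmic scale, the fiber is as large as the integral block containing it.

\begin{itheorem}[Section \ref{sec:size}]\label{th:size}
For every Gelfand-Tsetlin pattern $\gamma$ of $\mathfrak{gl}_n$,
\[\log\#\Fib(\gamma)=\pi\Big(\frac{2n}{3}\Big)^{3/2}+O(n^{7/5}\log n),\]
with an absolute implied constant. The number of all simple integral Gelfand-Tsetlin modules with a given central character is at most $n^n\exp\big(\pi(2n/3)^{3/2}\big)$.
\end{itheorem}

Thus the weights whose fibers were conjectured to be the smallest have, to leading order, the largest fibers of all integral weights.

Up to a factor of at most $n!$, the number of simple modules in a regular integral block is the number of $n\times n$ Tesler matrices. Balashov, Bulavenko and Molybog \cite{BBM24} showed that the logarithm of that number is asymptotic to a constant times $n^{3/2}$. The main content of Theorem \ref{th:size} is the lower bound for the fiber.

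\subsection{The modules in the fiber}
The multiplicity bound $Q_n$ is attained at suitable weights \cite{FGRZ20}, which are described in \cite{SW20}. A pattern has multiplicity one in its finite-dimensional module. In other modules its multiplicity can be $Q_n^{1-o(1)}$, and we determine the order of the deficit.

\begin{itheorem}[Section \ref{sec:mult}]\label{th:mult}
There is an absolute constant $c$ such that, for every Gelfand-Tsetlin pattern $\gamma$ of $\mathfrak{gl}_n$,
\[Q_n\,e^{-cn^2}\leq\max_{L\in\Fib(\gamma)}\dim\Wei_\gamma(L)\leq Q_n\,e^{-(n-1)(n-4)/16}.\]
\end{itheorem}

Simple Gelfand-Tsetlin modules have Gelfand-Kirillov dimension at most $\binom n2$. The conjecture predicted that containing a pattern forces this dimension down to $0$. In fact it forces a drop by four, and for $n\geq 8$ no more.

\begin{itheorem}[Section \ref{sec:GK}]\label{th:GK}
Let $\gamma$ be a Gelfand-Tsetlin pattern of $\mathfrak{gl}_n$. If $n\geq4$, then $\GK L\leq\binom n2-4$ for all $L\in\Fib(\gamma)$. If $n\geq8$, equality is attained. Moreover, for $n\geq 8$ the lower bounds in Theorems \ref{th:size} and \ref{th:mult} hold using only modules for which equality is attained.
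\end{itheorem}

We do not give a list of the members of the fiber. We also leave open the best constants in Theorem \ref{th:mult}, and we do not treat sharpness in Theorem \ref{th:GK} for $n=6,7$.

\subsection{Methods}
We use the description of Gelfand-Tsetlin modules by KLRW algebras \cite{KTWWY19,Web24,SW20}, in which weights become words. Webster's counterexample is an idempotent found by evaluating one divided difference. Lemma \ref{lem:move} is the general form of that argument; see \cite{Wil17} for a similar use of Schubert calculus. The key new step is Proposition \ref{prop:split}, which cuts the word of a pattern into independent pieces at the cost of five rows. All three lower bounds come from it. The upper bounds in Theorems \ref{th:mult} and \ref{th:GK} use Fourier transforms and singular supports, in the manner of \cite{Lus91}. No computer calculation is used.

\section{Generalities on weights and words}

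A maximal ideal $\gamma$ of $\Gamma$ is given by an array $(\lambda_{i,r})_{1\leq r\leq i\leq n}$, up to permutations within each row $\lambda_{i,*}$. We follow the conventions of \cite[\S5]{Web24}. The top row $\lambda_{n,*}$ records the central character. We call $\gamma$ {\bf integral} if all entries are integers. In that case, list the pairs $(i,r)$ by increasing $\lambda_{i,r}$, putting larger $i$ first in case of a tie. The first coordinates form a word $w(\gamma)$.

After tensoring with a character, a Gelfand-Tsetlin pattern is an integral array with
$\lambda_{i+1,r}\leq\lambda_{i,r}<\lambda_{i+1,r+1}$.
We fix a top row of distinct integers, and let $\mathcal B$ be the union of the fibers over all integral weights with this top row.

{\bf Row $i$} of a word is the set of occurrences of the letter $i$, numbered from the left. Another letter lies in {\bf gap $q$} of row $i$ if exactly $q$ letters of that row precede it. We write $i^k$ for $k$ consecutive copies of $i$. Two words are {\bf equivalent} if they have the same subword on $\{i,i+1\}$ for every $i$, that is, if they differ by swaps of adjacent letters $i,j$ with $|i-j|>1$. Once the sizes of the rows are fixed, these two-letter subwords can be prescribed independently.

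A word on the interval $[a,b]$ is {\bf alternating} if each of these subwords has the form $(i+1),i,\dots,i,(i+1)$. Let
\[\Bj_b=(b,b-1,\dots,1)(b,b-1,\dots,2)\cdots(b).\]
This word is alternating, and $w(\gamma)$ is equivalent to $\Bj_n$ for every pattern $\gamma$.

Let $R$ be the KLR algebra of type $A_n$ with $i$ strands of label $i$ \cite{KL09}. Let $\tilde T\subset R$ be the subalgebra generated by the idempotents $e(\Bi)$, the dots, and all crossings except those of two strands labelled $n$. This is the KLRW algebra in the form used in \cite{SW20}. Modules over $R$ and $\tilde T$ will be finite-dimensional, with dots acting nilpotently. Every $e(\Bi)$ is non-zero on some simple $\tilde T$-module. A {\bf segment} is a non-empty finite interval of integers, and a {\bf multisegment} is a multiset of segments.

\begin{Theorem}[{\cite[Lem.~3.2, Th.~4.19, 5.6 \& 5.9, Prop.~5.12]{Web24}}]\label{th:known}\hfill
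\begin{enumerate}
\item There is a bijection $L\mapsto M_L$ from $\mathcal B$ to the simple $\tilde T$-modules such that $\Wei_\gamma(L)\neq0$ if and only if $e(w(\gamma))M_L\neq0$. The two spaces have equal dimension if no row of $\gamma$ has a repeated entry.
\item The set $\mathcal B$ is in bijection with the pairs consisting of a multisegment in $[1,n-1]$ and a sequence of $n$ segments of the form $[s,n]$, which together cover each $i\in[1,n]$ exactly $i$ times. For an integral top row with repetitions, the number of such pairs is an upper bound for the number of simple modules.
\item For $L\in\mathcal B$, the number $\GK L$ is the dimension of the Zariski closure of the set of weights of $L$.
\end{enumerate}
\end{Theorem}

In particular, the fiber over a pattern is the set of $L$ with $e(\Bj_n)M_L\neq0$.

\section{Comparing words}\label{sec:moves}

\subsection{Moves}
A {\bf block} of a word is a set of consecutive letters of a row $i<n$ with no letter $i\pm1$ between them. Let $\Bi,\Bi'$ be words whose rows have the same sizes, and choose disjoint blocks of $\Bi'$. Attach a variable $z_{i,r}$ to letter $r$ of row $i$. Let $C$ be the quotient of $\C[z_{i,r}]$ by the positive-degree invariants of the group that permutes the variables within each block. Thus $C$ is a tensor product of coinvariant algebras, and the variables outside the blocks vanish in $C$. Put
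\[E=\prod(z_{i,r}-z_{i+1,s}),\]
where the product is over the pairs of letters that appear in opposite orders in $\Bi$ and $\Bi'$.

\begin{Definition}
We call $\Bi\to\Bi'$ a {\bf move} if $E\neq0$ in $C$ for some choice of blocks. We write $\Bi\succeq\Bi'$ if a sequence of moves leads from $\Bi$ to $\Bi'$.
\end{Definition}

Equivalent words are related by a move with $E=1$. Adding a common prefix and suffix to $\Bi$ and $\Bi'$ changes neither $E$ nor $C$, so it preserves $\succeq$.

\begin{Lemma}\label{lem:move}
Suppose that $\Bi,\Bi'$ have $i$ letters in row $i$ for all $i\in[1,n]$, and let $M$ be a $\tilde T$-module. Then $\dim e(\Bi')M$ is a multiple of $\dim C$, and
\[\dim e(\Bi)M\geq\frac{\dim EC}{\dim C}\,\dim e(\Bi')M.\]
In particular, if $\Bi\succeq\Bi'$ and $e(\Bi')M\neq0$, then $e(\Bi)M\neq0$.
\end{Lemma}

\begin{proof}
Replace $\Bi'$ by an equivalent word in which each block is contiguous. The dots and the crossings inside blocks give an action of a tensor product of nilHecke algebras on $e(\Bi')M$. This algebra is a matrix algebra over the invariant polynomials, so its only simple module with nilpotent dots is $C$. Hence all composition factors of $e(\Bi')M$ are isomorphic to $C$, and the rank of $E$ on $e(\Bi')M$ is at least the right-hand side of the inequality.

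Let $\psi$ be a reduced diagram from $\Bi'$ to $\Bi$ in which no two strands with the same label cross, and let $\psi^*$ be its mirror image. Removing bigons one at a time gives $\psi^*\psi=\pm Ee(\Bi')$. So the action of $E$ factors through $e(\Bi)M$.
\end{proof}

\begin{Lemma}\label{lem:gather}
Suppose that $\Bi'$ arises from $\Bi$ by gathering $k$ consecutive letters of a row $i<n$ into a block, and that these letters pass $d_1\leq\dots\leq d_k$ letters $i\pm1$ on their way. If $d_r<r$ for all $r$, this is a move, with $\dim C=k!$ and $\dim EC\geq\prod_r(r-d_r)$.
\end{Lemma}

\begin{proof}
Number the variables of the block so that $E=\pm\prod u_r^{d_r}$ in $C$. The monomials $\prod u_r^{e_r}$ with $0\leq e_r<r$ form a basis of $C$, and those with all $e_r\geq d_r$ lie in $EC$.
\end{proof}

\subsection{Alternating words}
Let $\Bt$ be an alternating word on $[a,b]$ with $b<n$. A {\bf cutting} of $\Bt$ consists of the following data:
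\begin{itemize}
\item for each row $i$, a set $\mathcal C_i$ of its gaps containing the first and the last;
\item for each $i>a$ and each pair $p<p'$ of consecutive elements of $\mathcal C_i$, a {\bf target} $q\in\mathcal C_{i-1}$ with $p\leq q<p'$.
\end{itemize}
Let $\Bt'$ be the word in which the letters $p+1,\dots,p'$ of row $i$ lie in gap $q$ of row $i-1$, for all such $i,p,p'$. To each of these groups of letters attach the numbers
\begin{equation}\label{eq:kappa}
k=p'-p,\qquad h=\min(q-p+1,p'-q),\qquad \kappa=\prod_{r=1}^k\min(\lceil r/2\rceil,h)\geq k!\Big(\frac h{k+1}\Big)^k.
\end{equation}
The inequality holds because $2h\leq k+1$.

\begin{Lemma}\label{lem:cut}
We have $\Bt\succeq\Bt'$. If $e(\Bp\Bt'\Bp')M\neq0$ for some words $\Bp,\Bp'$, then $\dim e(\Bp\Bt\Bp')M\geq\prod\kappa$, the product being over all groups.
\end{Lemma}

\begin{proof}
Gather the groups at their targets, starting with row $b$ and going down. When we reach row $i$, every letter $i+1$ lies in a gap belonging to $\mathcal C_i$, so none has to be passed. Letter $r$ of row $i$ still lies in gap $r-1$ of row $i-1$, so it passes $|r-1-q|$ letters. After sorting, these numbers satisfy $r-d_r=\min(\lceil r/2\rceil,h)$. Lemmas \ref{lem:move} and \ref{lem:gather} give $\Bt\succeq\Bt'$ and
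$\dim e(\Bp\Bt\Bp')M\geq\prod(\kappa/k!)\cdot\dim e(\Bp\Bt'\Bp')M$.
All the groups are blocks of $\Bt'$, so the last dimension is a multiple of $\prod k!$.
\end{proof}

\subsection{Splitting a pattern}
Lemma \ref{lem:cut} does not apply to $\Bj_n$, since the letters $n$ cannot be gathered. We get around this by changing three rows at once. Let $\Bt_{a,b}$ be an alternating word on $[a,b]$ with $a-3$ letters in row $a$.

\begin{Proposition}\label{prop:split}
Let $8\leq a\leq b\leq n$. Put $g=a-3$, $\alpha=\lfloor g/2\rfloor$ and $\beta=\lceil g/2\rceil$. Then
\[\Bj_b\succeq\Bu\;\Bj_{a-6}\;\Bu'\;\Bt_{a,b}\;\Bu'',\]
where
\begin{align*}
\Bu&=(g-2)^{\beta-1}\,g^\alpha\,(g-1)^{g-1},\\
\Bu'&=(g-2)^{\alpha-1}\,(b,b-1,\dots,a)\,(g+2)^\beta\,(g+1)^g,\\
\Bu''&=(g+2)^{\alpha+2}\,(a,a+1,\dots,b)\,(a,a+1,\dots,b)\,g^\beta\,(g+1).
\end{align*}
The product of the numbers $\dim C$ over the moves used is at most $(n!)^5$.
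\end{Proposition}

\begin{proof}
\step{The middle rows:} Put all of row $g-1$ into gap $\alpha$ of row $g$ and gap $\beta-1$ of row $g-2$. Put the first $g$ letters of row $g+1$ into gap $\alpha$ of row $g$ and gap $\beta$ of row $g+2$. These two sets of letters are blocks of the new word. So are the first $\alpha$ letters and the last $\beta$ letters of row $g$. We claim that this is a move.

Write $y_1,\dots,y_g$ for the variables of row $g$, and $C_y$ for their factor of $C$, the coinvariant algebra of $S_\alpha\times S_\beta$. Put $\omega_q=y_1+\dots+y_q\in C_y$, so that $\omega_0=\omega_\alpha=\omega_g=0$. We have $E=\pm E_-E_+$, where $E_\pm$ collects the factors involving row $g\pm1$.

Let $u_1,\dots,u_k$ be the variables of the block in row $g\pm1$, so that $k=g$ for $E_+$ and $k=g-1$ for $E_-$. Up to sign, $E_\pm=\prod_rP_r(u_r)$, where $P_r\in C_y[u]$ is the monic polynomial whose roots are the variables of the letters passed by letter $r$. Its degree is $|r-\alpha|+|r-\beta|$ for $E_-$, and $|r-1-\alpha|+|r-\beta|$ for $E_+$. In both cases
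\[\deg P_r=|2r-k-1|.\]
The variables of rows $g\pm2$ vanish in $C$. So if letter $r$ starts in gap $q$ of row $g$, the roots of $P_r$ sum to $-\omega_q$ when $q\leq\alpha$, and to $\omega_q$ when $q\geq\alpha$. Here $q=r$ for $E_-$ and $q=r-1$ for $E_+$.

The coinvariant algebra of $S_k$ has a linear form sending $\prod u_r^{e_r}$ to the sign of $(e_r)$ if this is a permutation of $(0,\dots,k-1)$, and to zero otherwise. It sends $\prod P_r(u_r)$ to the determinant of the coefficients of $P_1,\dots,P_k$. For $r\leq k/2$, subtract $P_r$ from $P_{k+1-r}$, which has the same degree. Up to the order of its rows, the matrix is now triangular. Its diagonal entries are ones and differences of sums of roots. Applying this form to both blocks therefore sends $E$, up to sign, to
\begin{equation}\label{eq:omega}
\prod_{r=1}^{\beta-1}(\omega_r+\omega_{g-r})\prod_{r=1}^{\alpha}(\omega_{r-1}+\omega_{g-r})\in C_y.
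\end{equation}

By Monk's rule, every monomial in the $\omega_q$ is a non-negative combination of Schubert classes. It is non-zero if its indices can be ordered into a reduced word in $S_\alpha\times S_\beta$. The expansion of \eqref{eq:omega} contains the monomial
$\omega_1\cdots\omega_{\alpha-1}\,\omega_{\alpha+1}\cdots\omega_{g-2}\,\omega_{g-1}^2$.
Since $\beta\geq3$, this comes from the reduced word
$s_1\cdots s_{\alpha-1}\,s_{\alpha+1}\cdots s_{g-3}\,s_{g-1}s_{g-2}s_{g-1}$.
So \eqref{eq:omega} is non-zero, which proves the claim.

\step{Row $g-2$:} Gather its first $\beta-1$ letters at the first of them, and its last $\alpha-1$ letters at the last of them. Only letters $g-3$ are passed, and in each case $(d_r)=(0,1,2,\dots)$. So Lemma \ref{lem:gather} applies.

\step{Row $g+2$:} The subword on $\{g+1,g+2\}$ is now
$(g+2)^\beta(g+1)^g(g+2)^{\alpha+1}(g+1)(g+2)$.
Gather the first $\beta$ letters of row $g+2$ at the first of them; again $(d_r)=(0,1,2,\dots)$. Gather the other $\alpha+2$ at the second to last of them. They pass $0,1,\dots,\alpha$ and $2$ letters, so Lemma \ref{lem:gather} applies once more.

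\smallskip
The two-letter subwords that have changed are now
\begin{gather*}
(g-2)^{\beta-1}(g-3)^{g-3}(g-2)^{\alpha-1},\qquad (g-2)^{\beta-1}(g-1)^{g-1}(g-2)^{\alpha-1},\\
g^\alpha(g-1)^{g-1}g^\beta,\qquad g^\alpha(g+1)^gg^\beta(g+1),\\
(g+2)^\beta(g+1)^g(g+2)^{\alpha+2}(g+1),\qquad a\,(g+2)^\beta a^g(g+2)^{\alpha+2}a^2.
\end{gather*}
All the others are alternating. The word in the statement has the same two-letter subwords. Finally, the blocks used are disjoint and lie in five rows, which gives the bound $(n!)^5$.
\end{proof}

\begin{Remark}
For $g=4$, take blocks of three letters placed symmetrically in rows $3$ and $5$. The same determinant gives $(\omega_1+\omega_3)^2=2\omega_1\omega_3$. This is the factor $2$ in the identity $D^2=2D$ of \cite[\S6]{Web24}.
\end{Remark}

For $n\geq8$, let $\Bk_n$ be the word produced by Proposition \ref{prop:split} with $a=b=n$. Then $\Bj_n\succeq\Bk_n$, and $\Bk_n$ contains $\Bj_{n-6}$ as a contiguous subword.

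\section{The size of the fiber}\label{sec:size}

Let $\fn$ be the maximal nilpotent subalgebra of $\mathfrak{sl}_{n+1}$ with Chevalley generators $f_1,\dots,f_n$. For a word $\Bi$, let $f_\Bi\in U(\fn)$ be the corresponding monomial. By \cite[Th.~1.1]{KL09}, the character $\Bi\mapsto\dim e(\Bi)M$ of an $R$-module is a linear function of $f_\Bi$, and these characters span the dual of the relevant weight space of $U(\fn)$.

\begin{Lemma}\label{lem:rank}
Let $\mathcal S$ be a set of words $\Bi\preceq\Bk_n$ for which the $f_\Bi$ are linearly independent. Then at least $\#\mathcal S$ simple $\tilde T$-modules $M$ satisfy $e(\Bk_n)M\neq0$.
\end{Lemma}

\begin{proof}
The characters of $R$-modules span all functions on $\mathcal S$. By restriction, each is a sum of characters of simple $\tilde T$-modules. If $e(\Bk_n)M=0$, then the character of $M$ vanishes on $\mathcal S$ by Lemma \ref{lem:move}.
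\end{proof}

\subsection{Admissible multisegments}
Let $\Bt$ be an alternating word with $H$ rows, none of them row $n$. Relabel the rows by $1,\dots,H$, so that row $i$ has $v_i=v+i-1$ letters. Let $\fm$ be a multisegment in $[1,H]$ covering each $i$ exactly $v_i$ times. Let $r(i,j)=r_\fm(i,j)$ be the number of its segments containing $[i,j]$, so that $r(i,H+1)=0$. Put $k_{ij}=r(i,j)-r(i,j+1)$ and
\[\Bw(\fm)=\Bw_1\cdots\Bw_H,\qquad \Bw_j=j^{k_{jj}}(j-1)^{k_{j-1,j}}\cdots1^{k_{1j}}.\]
These words give a well-known monomial basis (cf.\ \cite{Lus90}). We call $\fm$ {\bf admissible} if
\begin{equation}\label{eq:adm}
r(i,j)>r(i-1,j)\geq r(i,j+1)\qquad(2\leq i\leq j\leq H).
\end{equation}

\begin{Lemma}\label{lem:adm}
The elements $f_{\Bw(\fm)}$ are linearly independent. If $\fm$ is admissible, then $\Bt\succeq\Bw(\fm)$.
\end{Lemma}

\begin{proof}
Read each segment as a decreasing word, and let $\chi_{\fm'}(\Bi)$ be the number of ways to write $\Bi$ as a shuffle of the segments of $\fm'$. This is the character of an induced KLR module, so it is linear in $f_\Bi$. In $\Bw(\fm)$, at most $r_\fm(i,j)$ letters $i$ are preceded by a given value $j>i$. Hence $\chi_{\fm'}(\Bw(\fm))\neq0$ implies $r_{\fm'}\leq r_\fm$. Since $\chi_\fm(\Bw(\fm))\neq0$ and $r_\fm$ determines $\fm$, independence follows by triangularity.

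The letters $i$ of $\Bw_j$ are those numbered $p+1,\dots,p'$, where $p=v_i-r(i,j)$ and $p'=v_i-r(i,j+1)$. They lie in gap $q=v_{i-1}-r(i-1,j)$ of row $i-1$. Condition \eqref{eq:adm} says exactly that $p\leq q<p'$. So $\Bw(\fm)$ comes from a cutting of $\Bt$, and Lemma \ref{lem:cut} applies.
\end{proof}

We count admissible multisegments by giving the segments independent geometric multiplicities, as Fristedt \cite{Fri93} did for the parts of a partition.

\begin{Lemma}\label{lem:count}
If $v$ is large and $v^{3/5}\leq H\leq2v^{3/5}$, the number of admissible multisegments is at least $\exp\big(\pi H\sqrt{2v/3}-O(v\log v)\big)$.
\end{Lemma}

\begin{proof}
Put
\[\ell_0=\lceil v^{2/5}\rceil,\qquad D=\lceil v^{3/10}\log v\rceil,\qquad v'=v-3DH,\qquad\theta=\pi/\sqrt{6v'}.\]
For the segments $\Delta\subset\Z$ of length $\ell=\#\Delta\geq\ell_0$, take independent random variables $X_\Delta$ with $\Pr(X_\Delta=k)=(1-e^{-\theta\ell})e^{-k\theta\ell}$ for $k\geq0$. Such a variable has mean $1/(e^{\theta\ell}-1)$ and variance $\sigma_\ell^2=1/(4\sinh^2(\theta\ell/2))$. Comparison with an integral gives $\sum_\ell\ell^2\sigma_\ell^2=O(\theta^{-3})$. Let $S(i,j)=\sum_{\Delta\supset[i,j]}X_\Delta$. We show that each of the events \eqref{eq:e1}, \eqref{eq:e2} and \eqref{eq:e3} has probability $1-o(1)$.

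\step{Row sizes:} We have $\EE S(i,i)\leq\int_0^\infty u\,du/(e^{\theta u}-1)=v'$ and $\Var S(i,i)=\sum_{\ell\geq\ell_0}\ell\sigma_\ell^2=O(v^{11/10})$. Since $DH\geq v^{9/10}$, Chebyshev's inequality shows that
\begin{equation}\label{eq:e1}
S(i,i)\leq v'+DH\qquad(1\leq i\leq H)
\end{equation}
fails with probability $O(v^{-1/10})$.

\step{Fluctuations:} For $i\leq j$, consider
\[Y=S(i,j+1)-S(i-1,j)=\sum_{t>j}X_{[i,t]}-\sum_{s<i}X_{[s,j]}.\]
The same lengths occur once in each sum, so $\EE Y=0$. For $|\xi|\leq\theta\ell/2$, the second derivative of $\log\EE e^{\xi X_\Delta}$ is at most $(\theta\ell-\xi)^{-2}\leq4(\theta\ell)^{-2}$. Taking $\xi=2v^{-3/10}$, we find $\log\EE e^{\xi Y}=O(\xi^2\theta^{-2}\ell_0^{-1})=O(1)$. Thus $\Pr(Y\geq D)=O(v^{-2})$, and
\begin{equation}\label{eq:e2}
S(i,j+1)-S(i-1,j)<D\qquad(2\leq i\leq j<H)
\end{equation}
fails with probability $O(v^{-4/5})$.

\step{Entropy:} Let $\mathcal I$ be the set of segments in $[2,H-1]$ of length at least $\ell_0$. Let $J$ be minus the logarithm of the probability of the observed value of $(X_\Delta)_{\Delta\in\mathcal I}$. Then $J$ differs from $\theta\sum_{\mathcal I}\#\Delta\cdot X_\Delta$ by a constant, so $\Var J=O(H/\theta)=O(v^{11/10})$. Hence with probability $1-o(1)$,
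\begin{equation}\label{eq:e3}
J\geq\EE J-v.
\end{equation}
The function $\eta(u)=u/(e^u-1)-\log(1-e^{-u})$ is positive and decreasing, with $\int_0^\infty\eta=\pi^2/3$. Therefore
\[\EE J=\sum_{\Delta\in\mathcal I}\eta(\theta\,\#\Delta)\geq\sum_{\ell\geq\ell_0}(H-2\ell)\eta(\theta\ell)\geq\frac{\pi^2H}{3\theta}-O(H\ell_0\log v+\theta^{-2}).\]
The right-hand side is $\pi H\sqrt{2v/3}-O(v\log v)$.

\smallskip
For large $v$, all three events hold with probability at least $1/2$. By \eqref{eq:e3}, the family $(X_\Delta)_{\Delta\in\mathcal I}$ then takes at least $\frac12e^{\EE J-v}$ values on their intersection.

Given an outcome in this intersection, take $X_\Delta$ copies of each non-empty $\Delta\cap[1,H]$. Add $D$ copies of $[1,j]$ and one copy of $[j,H]$ for every $j\in[1,H]$. By \eqref{eq:e1}, each $i$ is covered at most $v'+2DH+H\leq v$ times. Add singletons until it is covered $v_i$ times. The resulting multisegment $\fm$ determines $(X_\Delta)_{\Delta\in\mathcal I}$, and
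\[r(i,j)=S(i,j)+D(H-j+1)+i\qquad(1\leq i<j\leq H).\]
The first inequality of \eqref{eq:adm} holds because $[i,H]\in\fm$. The second is trivial for $j=H$ and follows from \eqref{eq:e2} for $j<H$.
\end{proof}

\subsection{Proof of Theorem \ref{th:size}}\leavevmode
\step{Lower bound:} Start with $\Bk_n$ and its subword $\Bj_b$, where $b=n-6$. Apply Proposition \ref{prop:split} to $\Bj_b$ with $a=b+1-\lceil b^{3/5}\rceil$. Replace $b$ by $a-6$ and repeat, stopping when $b$ falls below a large absolute constant. After $k=O(n^{2/5})$ steps we have
\[\Bk_n\succeq\Bp_0\Bt_1\Bp_1\cdots\Bt_k\Bp_k,\]
where the $\Bt_s$ are words $\Bt_{a,b}$ on pairwise disjoint intervals. Let $\mathcal S$ be the set of words $\Bp_0\Bw(\fm_1)\Bp_1\cdots\Bw(\fm_k)\Bp_k$, with $\fm_s$ admissible for $\Bt_s$. By Lemma \ref{lem:adm}, they all lie below $\Bk_n$.

Let $\fn_s\subset\fn$ be generated by the $f_i$ with $i$ occurring in $\Bt_s$. The linear map
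\[\textstyle\bigotimes_sU(\fn_s)\to U(\fn),\qquad x_1\otimes\dots\otimes x_k\mapsto f_{\Bp_0}x_1f_{\Bp_1}\cdots x_kf_{\Bp_k}\]
respects the PBW filtrations up to a shift. Its associated graded map is the inclusion $\operatorname{Sym}(\bigoplus\fn_s)\subset\operatorname{Sym}(\fn)$ followed by multiplication by a non-zero monomial. So the map is injective, and by Lemma \ref{lem:adm} the monomials attached to the tuples $(\fm_s)$ are linearly independent. Since $\Bj_n\succeq\Bk_n$, Lemma \ref{lem:rank} gives $\#\Fib(\gamma)\geq\#\mathcal S$.

By Lemma \ref{lem:count}, with $v=a-3$ and $H=b-a+1$, the word $\Bt_{a,b}$ contributes at least $\pi\int_{a-6}^b\sqrt{2u/3}\,du-O(n\log n)$ to $\log\#\mathcal S$. Summing over the $k$ steps,
\[\log\#\mathcal S\geq\pi\int_0^n\sqrt{2u/3}\,du-O(n^{7/5}\log n)=\pi(2n/3)^{3/2}-O(n^{7/5}\log n).\]

\step{Upper bound:} In Theorem \ref{th:known}(2) there are at most $n^n$ choices for the sequence of segments. The multisegment covers each $i<n$ at most $i$ times. Put $\theta_i=\pi/\sqrt{6i}$, a decreasing sequence. Weighting each occurrence of $i$ by $e^{-\theta_i}$, we see that the number of such multisegments is at most
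\[\prod_{t<n}e^{t\theta_t}\prod_{s\leq t}\frac1{1-e^{-\theta_s-\dots-\theta_t}}\leq\prod_{t<n}e^{t\theta_t}\prod_{\ell\geq1}\frac1{1-e^{-\ell\theta_t}}\leq\prod_{t<n}\exp\Big(t\theta_t+\frac{\pi^2}{6\theta_t}\Big).\]
The last product is $\exp\sum_{t<n}\pi\sqrt{2t/3}\leq\exp\big(\pi(2n/3)^{3/2}\big)$.\qed

\section{Multiplicities}\label{sec:mult}

\subsection{The lower bound in Theorem \ref{th:mult}}
We may assume that $n\geq8$. Let $\phi(s)=2^s/(1+2^s)$, and fix a large integer $K$. Cut the subword $\Bj_{n-6}$ of $\Bk_n$ using the sets
\[\mathcal C_i=\{p\in[0,i]\mid\min(p,i-p)\leq K\}\cup\{\lfloor i\phi(s)\rfloor\mid s\in i+2\Z\}.\]
Let $p<p'$ be consecutive in $\mathcal C_i$. If $p\leq K$, take the target $q=p$. If $p>K$ and $p'\geq i-K$, take $q=p'-1$. When $s$ changes by $2$, both $\phi$ and $1-\phi$ change by a factor of at most $4$. So these two cases account for $O(1)$ letters of each row.

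In the remaining case, $p=\lfloor i\phi(s-1)\rfloor$ and $p'=\lfloor i\phi(s+1)\rfloor$ for some $s\in i-1+2\Z$ with $i2^{-|s|}\geq K$. Take $q=\lfloor(i-1)\phi(s)\rfloor$. Both $\phi(s+1)-\phi(s)$ and $\phi(s)-\phi(s-1)$ are within absolute constant factors of $2^{-|s|}$. So for $K$ large enough we have $p\leq q<p'$, and the numbers $k$ and $h$ of \eqref{eq:kappa} are within constant factors of $i2^{-|s|}$. Hence $\kappa\geq(\epsilon i2^{-|s|})^k$ for an absolute $\epsilon>0$.

Since $\sum_s|s|2^{-|s|}$ converges, the product of the numbers $\kappa$ over row $i$ is at least $i^{i-O(1)}e^{-O(i)}\geq i!\,e^{-O(i)}$. Choose a simple module $M$ on which the idempotent of the resulting word is non-zero. Lemma \ref{lem:cut} gives $\dim e(\Bk_n)M\geq Q_{n-5}e^{-O(n^2)}$. By Lemma \ref{lem:move} and Proposition \ref{prop:split},
\[\dim e(\Bj_n)M\geq(n!)^{-5}\dim e(\Bk_n)M\geq Q_ne^{-O(n^2)}.\]
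This proves the lower bound.\qed

\subsection{Sheaves}
Let $V_i=\C^i$ and $N=\bigoplus_{i<n}\Hom(V_i,V_{i+1})$. Identify $N^*$ with $\bigoplus_{i<n}\Hom(V_{i+1},V_i)$ by the trace pairing. We write $A=(A_i)$ for points of $N$ and $B=(B_i)$ for points of $N^*$. Fix a full flag $F^n_\bullet$ in $V_n$, and let $\tilde G$ be the product of its stabilizer with $\prod_{i<n}GL(V_i)$.

Apply Gabriel's theorem to $V_1\to\dots\to V_n\to V_n/F^n_1\to V_n/F^n_2\to\cdots$. For each $A$ it gives {\bf segment bases} of the $V_i$: the maps $A_i$ are partial permutation matrices, and $F^n$ is a coordinate flag. In particular, $\tilde G$ has finitely many orbits on $N$.

Given full flags $F^i$ in $V_i$ for $i<n$, a prefix of a word $\Bi$ with $k_i$ letters $i$ defines the subspace $\bigoplus_iF^i_{k_i}$. We call the chain of these subspaces a {\bf flag of type $\Bi$}. Let $X_\Bi$ be the variety of pairs consisting of such a flag and an $A\in N$ preserving it. Let $\mathcal F_\Bi$ be the pushforward of the constant sheaf along $p\colon X_\Bi\to N$.

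\begin{Theorem}[{\cite[Th.~4.10]{Web24}}]\label{th:sheaf}
For each $L\in\mathcal B$ there is a simple perverse sheaf $\mathcal I_L$ on $N$ with the following property. For every integral $\gamma$ with our top row, the shifts of $\mathcal I_L$ occur as summands of $\mathcal F_{w(\gamma)}$ with total multiplicity $\dim e(w(\gamma))M_L$.
\end{Theorem}

The support of $\mathcal I_L$ is the closure of a $\tilde G$-orbit. Let $Z_L\subset N\times N^*$ be the closure of the conormal bundle of this orbit. It is contained in the singular support of $\mathcal I_L$.

The variety $X_\Bi$ is a subbundle of the trivial bundle with fiber $N$ over the variety of flags. Its annihilator $X_\Bi^\perp$ consists of the $B$ that preserve the flag. We use two standard facts; see \cite[\S\S3.7, 5.4, 5.5 \& 10.3]{KS90}.
\begin{itemize}
\item Every point $(A,B)$ of the singular support of $\mathcal F_\Bi$ preserves a flag of type $\Bi$.
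\item The Fourier transform sends $\mathcal F_\Bi$ to a shift of the pushforward of the constant sheaf on $X_\Bi^\perp$. It preserves simplicity of conic perverse sheaves. It also preserves their singular supports, up to a sign and the interchange of $N$ and $N^*$.
\end{itemize}
For $\Bi=\Bj_n$, the conditions that $A$ and $B$ preserve the flag are
\begin{equation}\label{eq:flag}
A_iF^i_k\subset F^{i+1}_k,\qquad B_iF^{i+1}_k\subset F^i_{k-1}.
\end{equation}
Transposing the maps and passing to dual flags interchanges these two conditions.

\subsection{The upper bound in Theorem \ref{th:mult}}

\begin{Lemma}\label{lem:betti}
Let $\Bi=\Bj_n$ and $\rho_i=\rk A_i$. Then $\dim H^*(p^{-1}(A))\leq Q_n\exp\big(-\sum_i\binom{\rho_i}2/i\big)$.
\end{Lemma}

\begin{proof}
Choose segment bases. We claim that, for any word and any dimensions of the $V_i$, the variety of $A$-stable flags is a disjoint union of affine spaces, one for each stable coordinate flag. We induct on the length of the word. If the first letter is $n$, pass to the quotient by $F_1^n$.

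If the first letter is $i<n$, the first step of the flag is a line in $\ker A_i$. This kernel is spanned by the last vectors $e_1,e_2,\dots$ of the segments ending at $i$, which we order by decreasing length. For $l<k$, segment $k$ embeds in segment $l$ as a subrepresentation, by a map $\iota_{lk}$. The automorphisms $1+\sum_{l<k}c_l\iota_{lk}$ are trivial on $V_n$, and carry $\C e_k$ bijectively over the $k$th Schubert cell of $\mathbb P(\ker A_i)$. The part of the variety above this cell is therefore the product of $\mathbb A^{k-1}$ with the variety for the quotient by $e_k$. The claim follows.

So it suffices to count the stable coordinate flags. By \eqref{eq:flag}, these are the orderings of the bases in which the position of $Ae$ is at most that of $e$ whenever $Ae\neq0$. Fix the ordering for $V_{i+1}$ and put $\rho=\rho_i$. Then $\rho$ basis vectors of $V_i$ have distinct lower bounds $t_1<\dots<t_\rho$ on their positions. Place them starting from the largest bound. The $k$th has at most $i-t_k+1-(\rho-k)\leq i-\rho+1$ possible positions. Thus the proportion of allowed orderings for $V_i$ is at most
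\[\prod_{k=1}^\rho\frac{i-\rho+1}{i-\rho+k}\leq\prod_{k=1}^\rho e^{-(k-1)/i}=\exp\Big(-\binom\rho2\Big/i\Big).\qedhere\]
\end{proof}

Now let $L\in\Fib(\gamma)$. Let $A$ be a general point of the support of $\mathcal I_L$, and let $B$ be a general point of the support of its Fourier transform. Put $\rho_i=\rk A_i$ and $\rho_i'=\rk B_i$. Any collection of maps $\coker A_i\to\ker A_i$ is conormal to the orbit of $A$, so it lies in the support of the Fourier transform. Hence $\rho_i'\geq i-\rho_i$, which gives $\binom{\rho_i}2+\binom{\rho_i'}2\geq i(i-2)/4$.

The stalk of $\mathcal I_L$ at $A$ is non-zero, so $\dim\Wei_\gamma(L)$ is at most the bound of Lemma \ref{lem:betti}. By Fourier transform and transposition, the same bound holds with $\rho_i'$ in place of $\rho_i$. The geometric mean of the two bounds gives
\[\dim\Wei_\gamma(L)\leq Q_n\exp\Big(-\sum_{i=1}^{n-1}\frac{i-2}8\Big)=Q_ne^{-(n-1)(n-4)/16}.\]
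This completes the proof of Theorem \ref{th:mult}.\qed

\section{Gelfand-Kirillov dimension}\label{sec:GK}

For a word $\Bi$, let $t(\Bi)$ be the number of letters other than $n$ lying between the first and the last $n$. On the set of weights with $w(\gamma)=\Bi$, the corresponding entries are bounded and the others can be spread arbitrarily far apart. If this set is non-empty, its Zariski closure therefore has dimension $\binom n2-t(\Bi)$. By Theorem \ref{th:known},
\begin{equation}\label{eq:GK}
\GK L=\binom n2-\min\{t(w(\gamma'))\mid\Wei_{\gamma'}(L)\neq0\}.
\end{equation}

\subsection{Interlacing components}
The union $\Lambda_n\subset N\times N^*$ of the conormal bundles of the $\tilde G$-orbits is defined by the relations
\[B_iA_i=A_{i-1}B_{i-1}\quad(1\leq i<n),\qquad xF^n_k\subset F^n_{k-1}\quad(1\leq k\leq n),\]
where $x=A_{n-1}B_{n-1}$ and $A_0=B_0=0$. Each $Z_L$ is an irreducible component of $\Lambda_n$. We call a component {\bf interlacing} if each of its points preserves a flag of type $\Bj_n$. Preserving such a flag is a closed condition, so it is enough to check this on a Zariski dense subset.

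\begin{Proposition}\label{prop:micro}
Let $Z$ be an interlacing component of $\Lambda_n$. At a general point of $Z$:
\begin{enumerate}
\item $x^2\neq0$ if $n\geq3$;
\item $\rk x\geq3$ if $n\geq4$.
\end{enumerate}
\end{Proposition}

\begin{proof}
A general point of $Z$ lies on no other component. So any irreducible family in $\Lambda_n$ through such a point stays in $Z$. We use this repeatedly.

Put $m=n-1$ and $V'=F^n_{n-1}/F^n_1$. This space has dimension $m-1$ and carries the flag $F'_k=F^n_{k+1}/F^n_1$. Choose a splitting $V_n=\C\oplus V'\oplus\C$ of $F^n_1\subset F^n_{n-1}$. By \eqref{eq:flag}, on $Z$ we have
\[A_m=\begin{pmatrix}\xi\\A'\\0\end{pmatrix},\qquad B_m=\begin{pmatrix}0&B'&v\end{pmatrix},\qquad x=\begin{pmatrix}0&\xi B'&\xi v\\0&A'B'&A'v\\0&0&0\end{pmatrix}.\]
The relations involving these maps say that $y:=A_{m-1}B_{m-1}$ equals $B'A'$, and that $A'B'$ is strictly upper triangular. Thus $\xi\in V_m^*$ and $v\in V_m$ vary freely on $Z$.

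The relations also allow us to add any map $\coker A'\to\ker A'$ to $B'$, and any map $\coker A_{m-1}\to\ker A_{m-1}$ to $B_{m-1}$. So at a general point,
\begin{equation}\label{eq:ranks}
\rk A'+\rk B'\geq m-1,\qquad\rk A_{m-1}+\rk B_{m-1}\geq m-1.
\end{equation}
In a flag satisfying \eqref{eq:flag}, the member $F=F^m$ satisfies
\begin{equation}\label{eq:top}
A'F_k\subset F'_{k-1},\qquad B'F'_k\subset F_k.
\end{equation}

\step{Proof of (1):} Since $x^2=A_myB_m$ has the entry $\xi yv$, it suffices to show that $y$ is not identically zero on $Z$. Suppose that it is. Then the action of $GL(V_m)$ on $(A',B')$ alone preserves the relations, and hence preserves $Z$.

Let $\Phi$ be the variety of pairs consisting of a hyperplane in $V_m$ and a line in that hyperplane. It is homogeneous of dimension $2m-3$. Let $\Phi_1$ be the locus where the line lies in $\ker B_{m-1}$ and the hyperplane contains $\im A_{m-1}$. Define $\Phi_2$ in the same way using $\ker A'$ and $\im B'$. By \eqref{eq:flag}, the pair $(F_1,F_{m-1})$ lies in $\Phi_1\cap\Phi_2$. So $\Phi_1$ meets every translate of $\Phi_2$.

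Each $\Phi_j$ is the incidence locus in a product $\mathbb P(K)\times\mathbb P(I^\perp)$, where $K$ is the kernel and $I$ is the image in question. By \eqref{eq:ranks}, this product has dimension at most $m-1$. In case of equality $\dim K=\dim I+1$, so $K\not\subset I$ and incidence is a non-trivial condition. Hence $\dim\Phi_j\leq m-2$. Since $2(m-2)<2m-3$, Kleiman's transversality theorem shows that a general translate of $\Phi_2$ misses $\Phi_1$. This is a contradiction.

\step{Proof of (2), three cases:} Suppose that $m\geq3$ and that $\rk x\leq2$ on $Z$. We claim that, on $Z$,
\begin{equation}\label{eq:cases}
A'B'=0,\qquad\text{or}\qquad\rk A'\leq1,\qquad\text{or}\qquad\rk B'\leq1.
\end{equation}
Otherwise, at a general point choose independent vectors $p_1,p_2\in\im B'$ and independent linear forms $q_1,q_2$ factoring through $A'$, with $q_1p_1=1$ and $q_1p_2=q_2p_1=0$. Pair $(q_1,q_2,\xi)$ with $(p_1,p_2,v)$. If $q_2p_2\neq0$, the determinant is non-zero for general $\xi,v$ because $m\geq3$. If $q_2p_2=0$, it equals $-(q_2v)(\xi p_2)$. In both cases $\rk x\geq3$, which proves \eqref{eq:cases}. Since $y=B'A'$ is nilpotent, each alternative in \eqref{eq:cases} implies $y^2=0$.

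\step{The flag in $V_m$ is unique:} We show that at a general point there is a $d\in[0,m-1]$ such that
\begin{equation}\label{eq:rigid}
B'\text{ is injective on }F'_d,\qquad A'\colon V_m\to V'/F'_d\text{ is surjective}.
\end{equation}
If $A'B'=0$ on $Z$, then $GL(V')$ preserves $Z$. So $F'$ is in general position with respect to $\ker B'$ and $\im A'$, and by \eqref{eq:ranks} we can take $d=\rk B'$.

Suppose instead that $\rk A'\leq1$. By (1) we have $B'A'\neq0$. Since $A'B'$ is nilpotent, $B'$ maps the line $\im A'$ injectively into the hyperplane $\ker A'$. Add to $B'$ a large multiple of an isomorphism from $\coker A'$ to a complement of $B'(\im A')$ in $\ker A'$. The result is injective. So $B'$ is injective at a general point, and $d=m-1$ works. Dually, $d=0$ works if $\rk B'\leq1$.

Given \eqref{eq:rigid}, a count of dimensions shows that any flag satisfying \eqref{eq:top} has
\begin{equation}\label{eq:unique}
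F_k=B'F'_k\quad(k\leq d),\qquad F_k=(A')^{-1}F'_{k-1}\quad(k>d).
\end{equation}

\step{Descent to $\Lambda_m$:} Fix a general point $z\in Z$ and its flag $F$ in $V_m$. Let $\mathcal T$ be the vector space of pairs $(A',B')$ satisfying \eqref{eq:top} for this $F$. The product $B'A'$ defines a map $\mu$ from $\mathcal T$ to the strictly upper triangular endomorphisms of $(V_m,F)$.

We claim that $\mu$ is a submersion at the pair given by $z$. Its target is spanned by the maps $u\otimes\eta$ with $u\in F_k$ and $\eta\in F_k^\perp$. If $k\leq d$, then $u=B'u'$ with $u'\in F'_k$ by \eqref{eq:unique}, and we vary $A'$ by $u'\otimes\eta$. If $k>d$, then $\eta=\eta'A'$ with $\eta'\in(F'_{k-1})^\perp$, and we vary $B'$ by $u\otimes\eta'$. Both variations lie in $\mathcal T$, which proves the claim.

The maps $(A_i,B_i)_{i<m}$ of $z$ form a point $z_0$ of $\Lambda_m$, where $\Lambda_m$ is defined using the flag $F$. Let $Z_0$ be a component through $z_0$. Since $\mu$ is a submersion, every $z_0'\in Z_0$ close to $z_0$ in the classical topology extends to a point $z'\in\Lambda_n$ close to $z$, with $(A',B')\in\mathcal T$. Then $z'$ lies in $Z$ and still satisfies \eqref{eq:rigid}. So $z'$ preserves a flag of type $\Bj_n$, and by \eqref{eq:unique} its member in $V_m$ is $F$.

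It follows that $z_0'$ preserves a flag of type $\Bj_m$, and that $y^2=0$ at $z_0'$. Thus $Z_0$ is an interlacing component of $\Lambda_m$ on which $(A_{m-1}B_{m-1})^2=0$. Since $m\geq3$, this contradicts (1).
\end{proof}

\subsection{Proof of Theorem \ref{th:GK}}\leavevmode
\step{$\GK L\leq\binom n2-4$:} Let $n\geq4$ and $L\in\Fib(\gamma)$, and let $\gamma'$ be any weight of $L$. By Theorem \ref{th:sheaf}, the component $Z_L$ is interlacing, and a general point $(A,B)\in Z_L$ also preserves a flag of type $w(\gamma')$.

Consider the subquotient of this flag given by the letters from the first $n$ to the last. It contains all of $V_n$. The maps $x=A_{n-1}B_{n-1}$ and $x^2=A_{n-1}A_{n-2}B_{n-2}B_{n-1}$ factor through its parts in degrees $n-1$ and $n-2$, respectively. By Proposition \ref{prop:micro},
\[t(w(\gamma'))\geq\rk x+\rk x^2\geq4.\]
Now apply \eqref{eq:GK}.

\step{Sharpness:} Let $n\geq8$, and put $g=n-3$, with $\alpha,\beta$ as before. There are words $\Bp,\Bp'$ without the letter $n$ such that
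\[\Bk_n=\Bp\;n\,(n-1)^\beta(n-2)^g\,n^g\,(n-1)^{\alpha+2}\,n^2\;\Bp'.\]
Consider the word
\[\Bi=\Bp\;(n-1)^{\beta-1}(n-2)^{g-1}\;n\,(n-1)\,(n-2)\,n^g\,(n-1)^2\,n^2\;(n-1)^\alpha\;\Bp'.\]
Gather the $g$ displayed letters $n-2$ at the last of them. Then gather the first $\beta$ letters $n-1$ at the last of them, and the other $\alpha+2$ at the first of them. The sequences $(d_r)$ are $(0,1,\dots,1)$, $(0,1,\dots,1)$ and $(0,0,2,\dots,2)$. So $\Bi\succeq\Bk_n$ by Lemma \ref{lem:gather}.

We have $t(\Bi)=4$, and $\Bi$ is the word of a weight. Indeed, give the four inner letters the values $\lambda_{n,1},\lambda_{n,1},\lambda_{n,n-2},\lambda_{n,n-2}$, and give the outer letters increasing values outside $[\lambda_{n,1},\lambda_{n,n}]$.

Now let $L$ be any simple module with $e(\Bk_n)M_L\neq0$. By Lemma \ref{lem:move}, both $e(\Bj_n)M_L$ and $e(\Bi)M_L$ are non-zero. So $L\in\Fib(\gamma)$, and $\GK L=\binom n2-4$ by \eqref{eq:GK} and the upper bound. All the modules used for the lower bounds in Theorems \ref{th:size} and \ref{th:mult} satisfy $e(\Bk_n)M_L\neq0$, which proves the last assertion.\qed

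\end{document}
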